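\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ker}{Ker}
\def\Ff{{\mathcal F}}
\def\Ee{{\mathcal E}}
\newcommand{\npar}{\smallskip\par\noindent\refstepcounter{Theorem}{\bf \theTheorem.\ \ }}

\begin{document}

\title[Alperin's Theorem for pro-fusion systems]{A Short Proof of Alperin's Fusion Theorem for Pro-Fusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the version of Alperin's Fusion Theorem for pro-fusion systems due to Stancu and Symonds. The proof also shows that every pro-saturated fusion system is saturated, whether or not it is countably based.
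\end{abstract}
\maketitle

\section{Introduction}

Alperin's Fusion Theorem \cite{alperin}, as refined by Goldschmidt and Puig, builds all conjugation between subgroups of a Sylow $p$-subgroup out of automorphisms of essential subgroups. Fusion in profinite groups was studied by Gilotti, Ribes and Serena \cite{grs}, and Stancu and Symonds \cite{ss} extended Alperin's Theorem to pro-fusion systems. Their result has two parts. In a saturated $T$-subsystem, an isomorphism between open subgroups is given by a finite chain of automorphisms of essential subgroups \cite[Theorem~6.9]{ss}. When there is a suitable descending sequence of subsystems, an isomorphism between closed subgroups is given by a convergent infinite chain \cite[Theorem~6.17]{ss}.

In this note we prove both parts from the definitions and Sylow theory (Theorems~\ref{open} and~\ref{closed}). In \cite{ss}, which has the only earlier proof that we know of, the second part rests on the first, on a lifting lemma proved by another induction and a Frattini argument, and on three further lemmas. It also needs pro-saturation to imply saturation on open subgroups, which is shown there for $T=S$ by means of quotient systems and $K$-normalizers.

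Two observations remove most of this work. The first is that the induction can be carried out modulo a strongly closed subgroup $N$, at almost no cost. For $N=1$ it gives the theorem on open subgroups, and for a finite group it contains the lifting lemma. The second is that, if limits are taken along an ultrafilter, the choices made in the finite systems need not be compatible, so no theory of quotients is required. This proves saturation for all closed subgroups at once (Theorem~\ref{sat}). In particular, the countability hypothesis in \cite[Theorem~5.2]{ss} can be dropped, which settles a question left open there.

The outline of the induction is classical; see \cite[Proposition~I.3.3 and Theorem~I.3.5]{ako}. For fusion systems on finite groups the lifting property is due to Puig \cite{puig} (see also \cite{craven}), and the successive approximation that ends the proof comes from \cite{ss}. K{\i}zmaz \cite{kizmaz} has a different relative theorem, for the subgroups of a strongly closed subgroup of a finite $p$-group. We use none of these results.

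One clause of \cite[Theorem~6.17]{ss} is worded more strongly than its proof supports (Remark~\ref{wording}). We prove it in the form that the construction there gives, and in the last section we show by an example that the literal wording is false.

\section{Terminology}

All the definitions are taken from \cite{ss}.

\npar\label{groups} Subgroups of profinite groups are closed and homomorphisms are continuous. We write $c_x(u)=xux^{-1}$ and ${}^\varphi\alpha=\varphi\alpha\varphi^{-1}$, and $\Aut_X(Q)$ denotes the group of automorphisms of $Q$ induced by $N_X(Q)$. If $U$ is a Sylow pro-$p$ subgroup of a profinite group $A$, then every pro-$p$ subgroup of $A$ is conjugate into $U$, and $U\cap K$ is a Sylow pro-$p$ subgroup of $K$ whenever $K$ is normal in $A$ (see \cite{rz}).

If $R$ is open and $M$ is normal in a pro-$p$ group and $M\not\le R$, then $N_M(R)\not\le R$. Indeed, $R$ is a proper open subgroup of $RM$, so it is smaller than $N_{RM}(R)=RN_M(R)$.

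\npar A \emph{fusion system} on a finite $p$-group is a category of injective homomorphisms between its subgroups, which contains all the conjugation maps and in which every morphism is an isomorphism followed by an inclusion. Let $(S_k,f_{ik})$ be an inverse system of finite $p$-groups over a directed set $I$; the maps $f_{ik}:S_k\to S_i$ need not be onto. Suppose that $\Ff_k$ is a fusion system on $S_k$ and that each morphism $P\to Q$ of $\Ff_k$ induces a morphism $f_{ik}(P)\to f_{ik}(Q)$ of $\Ff_i$. Put $S=\varprojlim S_k$, with projections $f_k$. The \emph{pro-fusion system} $\Ff=\varprojlim\Ff_k$ on $S$ consists of the homomorphisms $\varphi:P\to Q$ between subgroups of $S$ that induce a morphism $F_k(\varphi):f_k(P)\to f_k(Q)$ of $\Ff_k$ for every $k$.

Such a $\varphi$ is again an isomorphism followed by an inclusion, and $\varphi^{-1}$ denotes the inverse of that isomorphism. Since $|f_k(\varphi(P))|=|f_k(P)|$ for all $k$, the image of an open subgroup is open of the same index, and $\varphi(P)\le P$ implies $\varphi(P)=P$.

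A subgroup $N$ is \emph{strongly closed} if $\varphi(P\cap N)\le N$ for every morphism $\varphi:P\to S$. Then $N$ is normal in $S$, and $\varphi(N)=N$ if $N\le P$. The kernel of $f_{ik}$ is strongly closed in $\Ff_k$. Two maps $P\to S$ are \emph{congruent modulo} a normal subgroup $L$ if they give the same map $P\to S/L$. The congruence classes modulo open normal subgroups form a base for the topology of $\Hom_\Ff(P,S)$, and $\Aut_\Ff(P)$ is a profinite group.

\begin{Definition}\label{subsystem}
Let $T$ be strongly closed. A \emph{$T$-subsystem} of $\Ff$ is a subcategory $\Ee$ with the same objects and with closed sets of morphisms, such that:
\begin{enumerate}[(a)]
\item all conjugation maps by elements of $T$ lie in $\Ee$;
\item each morphism of $\Ee$ is an isomorphism of $\Ee$ followed by an inclusion;
\item $\Ee$ is invariant under conjugation by morphisms of $\Ff$;
\item each morphism $P\to S$ of $\Ee$ is congruent modulo $T$ to the inclusion.
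\end{enumerate}
\end{Definition}

We shall not need (c). Note that $\Ff$ is an $S$-subsystem of itself.

\begin{Definition}
For $\varphi\in\Iso_\Ee(R,Q)$ put
\[
N_\varphi=\{x\in N_T(R)R\mid {}^\varphi c_x\in\Aut_T(Q)\Inn(Q)\}.
\]
We call $Q$ \emph{fully normalized} in $\Ee$ if $\Aut_T(Q)$ is a Sylow pro-$p$ subgroup of $\Aut_\Ee(Q)$ and every such $\varphi$ extends to a morphism $N_\varphi\to S$ of $\Ee$. We call $\Ee$ \emph{saturated} if every subgroup is $\Ee$-isomorphic to a fully normalized one.
\end{Definition}

The extension automatically has its image in $N_T(Q)Q$, because $N_\varphi=(N_\varphi\cap T)R$ and $T$ is strongly closed.

\begin{Definition}
A subgroup $Q$ is \emph{$\Ee$-centric} if $C_T(R)\le R$ for all $R$ that are $\Ee$-isomorphic to $Q$. It is \emph{$\Ee$-essential} if either $T\le Q$, or $Q$ is $\Ee$-centric and the poset of non-trivial pro-$p$ subgroups of $\Aut_\Ee(Q)/\Aut_{T\cap Q}(Q)$ is empty or disconnected.
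\end{Definition}

\npar By an \emph{$\Ee$-chain starting at $P$} we mean a finite sequence of automorphisms $\varphi_i\in\Aut_\Ee(Q_i)$, $1\le i\le n$, where each $Q_i$ is open, $\Ee$-essential and fully normalized in $\Ee$, such that the subgroups $P_0=P$ and $P_i=\varphi_i(P_{i-1})$ satisfy $P_{i-1}\le Q_i$. Its \emph{composite} is $\varphi_n\cdots\varphi_1:P\to S$. The empty chain is allowed, and its composite is the inclusion.

\section{Alperin's Fusion Theorem modulo a strongly closed subgroup}

This section contains the only induction on subgroups in the paper. The case $N=1$ of the following theorem is \cite[Theorem~6.9]{ss}.

\begin{Theorem}\label{open}
Let $\Ee$ be a saturated $T$-subsystem of a pro-fusion system on $S$ and let $N\le T$ be strongly closed. If $P$ is open and $\varphi\in\Hom_\Ee(P,S)$, then there is an $\Ee$-chain starting at $PN$ whose composite, restricted to $P$, is congruent to $\varphi$ modulo $N$.
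\end{Theorem}

\begin{proof}
Call $\varphi$ \emph{good} if such a chain exists. This depends only on the induced injection $PN/N\to S/N$. Chains can be restricted, concatenated and reversed, so restrictions, composites and inverses of good morphisms are good.

We use induction on $|S:P|$. Choose a fully normalized $Q$ that is $\Ee$-isomorphic to $P$. Every morphism with domain $P$ has the form $\psi^{-1}\psi'$, where $\psi$ and $\psi'$ are isomorphisms onto $Q$, so it is enough to show that every $\varphi\in\Iso_\Ee(R,Q)$ is good. Put $A=\Aut_\Ee(Q)$ and $U=\Aut_T(Q)$, and let $H$ be the group of good elements of $A$. Since $\varphi$ extends to $N_\varphi$, the induction hypothesis gives:
\begin{equation}\tag{$*$}
\text{$\varphi$ is good if ${}^\varphi c_x\in U$ for some $x\in N_T(R)\setminus R$.}
\end{equation}

First we show that $H=A$ if $N\le Q$. If $Q$ is essential, a chain of length one will do. If $Q$ is not centric, there are $\theta\in\Iso_\Ee(R,Q)$ and $x\in C_T(R)\setminus R$; by $(*)$, both $\theta$ and $\alpha\theta$ are good for every $\alpha\in A$, hence so is $\alpha$. In the remaining case, the pro-$p$ subgroups $V$ of $A$ that strictly contain the normal subgroup $J=\Aut_{T\cap Q}(Q)$ form a non-empty connected poset. Label $V$ by the coset $H\alpha$, where ${}^\alpha V\le U$. This is well defined: if also ${}^\beta V\le U$, take $x\in N_T(Q)$ with $c_x\in{}^\alpha V\setminus J$; then $x\notin Q$ and ${}^{\beta\alpha^{-1}}c_x\in U$, so $\beta\alpha^{-1}\in H$ by $(*)$. An $\alpha$ that serves for $V$ also serves for its subgroups, so by connectedness there is only one label. But every coset $H\alpha$ is a label, namely that of $\alpha^{-1}U\alpha$. Thus $H=A$.

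Now take any $\varphi\in\Iso_\Ee(R,Q)$. If $T\le R$, then $Q=R$ by \ref{subsystem}(d), and $\varphi\in A=H$. Otherwise, put $M=N$ if $N\not\le R$ and $M=T$ if $N\le R$. By \ref{groups} there is an $x\in N_M(R)\setminus R$. The elements of $A$ that are congruent to the identity modulo $M$ form a normal subgroup $K$, which contains ${}^\varphi c_x$. By Sylow's Theorem in $K$, there is a $\chi\in K$ with ${}^{\chi\varphi}c_x\in U$, and $\chi\varphi$ is good by $(*)$. Finally, $\chi$ is good: if $N\not\le R$ we use the empty chain, and if $N\le R$ then $N\le Q$ and $H=A$. Hence $\varphi$ is good.
\end{proof}

\section{Pro-saturated subsystems}

We now pass from finite systems to their inverse limit.

\begin{Definition}
A $T$-subsystem $\Ee$ is \emph{pro-saturated} if, for some expression $\Ff=\varprojlim\Ff_k$, it is the inverse limit of saturated $T_k$-subsystems $\Ee_k$ of $\Ff_k$. That is, $f_{ik}$ carries $T_k$ into $T_i$ and $\Ee_k$ into $\Ee_i$, we have $T=\varprojlim T_k$, and $\varphi$ lies in $\Ee$ exactly when each $F_k(\varphi)$ lies in $\Ee_k$.
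\end{Definition}

\npar Fix an ultrafilter on $I$ that contains all the sets $\{k\mid k\ge i\}$; ``almost all'' refers to this ultrafilter. As the $S_i$ are finite, any family $x_k\in S_k$, given for almost all $k$, has a \emph{limit} $x\in S$, determined by the condition that, for each $i$, $f_i(x)=f_{ik}(x_k)$ for almost all $k$. Limits respect products, and $x\in T$ if $x_k\in T_k$.

Likewise, any family $\psi_k\in\Hom_{\Ee_k}(f_k(P),S_k)$ has a limit $\psi:P\to S$, given by $\psi(u)=\lim\psi_kf_k(u)$. It is a morphism of $\Ee$. For the map $f_i(P)\to S_i$ induced by $\psi_k$ lies in the finite set $\Hom_{\Ee_i}(f_i(P),S_i)$, so it is the same for almost all $k$, and this common map is the one induced by $\psi$.

\begin{Theorem}\label{sat}
Every pro-saturated $T$-subsystem $\Ee$ is saturated.
\end{Theorem}

\begin{proof}
Let $P\le S$ and let $V$ be a Sylow pro-$p$ subgroup of $\Aut_\Ee(P)$. For each $k$, saturation and Sylow's Theorem provide an $\Ee_k$-isomorphism $\psi_k:f_k(P)\to Q_k$ with $Q_k$ fully normalized and ${}^{\psi_k}F_k(V)\le\Aut_{T_k}(Q_k)$. Let $\psi$ be the limit of the $\psi_k$. We show that $Q=\psi(P)$ is fully normalized.

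For $\alpha\in V$ there are $x_k\in T_k$ with $\psi_kF_k(\alpha)=c_{x_k}\psi_k$. In the limit, $\psi\alpha=c_x\psi$ with $x\in T$. So the pro-$p$ group $\Aut_T(Q)$ contains the Sylow subgroup ${}^\psi V$ of $\Aut_\Ee(Q)$, and the two are equal.

Let $\varphi\in\Iso_\Ee(R,Q)$ and put $\theta=\psi^{-1}\varphi$. For $x\in N_\varphi$ we have ${}^\theta c_x\in V\Inn(P)$, so the isomorphism $\psi_kF_k(\theta):f_k(R)\to Q_k$ conjugates $c_{f_k(x)}$ into $\Aut_{T_k}(Q_k)\Inn(Q_k)$. Hence $\psi_kF_k(\theta)$ extends in $\Ee_k$ to $f_k(N_\varphi)$. The limit of these extensions is a morphism $N_\varphi\to S$ of $\Ee$ that extends $\psi\theta=\varphi$.
\end{proof}

\begin{Proposition}\label{dense}
Let $\Ee$ be a pro-saturated $T$-subsystem with $T$ open, and let $P$ be any subgroup of $S$. The composites of the $\Ee$-chains starting at $P$ are dense in $\Hom_\Ee(P,S)$.
\end{Proposition}

\begin{proof}
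Given $\varphi\in\Hom_\Ee(P,S)$ and $i\in I$, we need a composite that is congruent to $\varphi$ modulo $\Ker f_i$. Put $N=T\cap\Ker f_i$ and, for $k\ge i$, put $N_k=T_k\cap\Ker f_{ik}$. Theorem~\ref{open}, applied to $\Ee_k$ and $N_k$, gives a morphism of $\Ee_k$ on $f_k(P)N_k$ that is congruent to $F_k(\varphi)$ modulo $N_k$ on $f_k(P)$. Restrict these morphisms to $f_k(PN)$ and take the limit. We obtain $\psi\in\Hom_\Ee(PN,S)$ with $f_i\psi=f_i\varphi$ on $P$. Since $PN$ is open and $\Ee$ is saturated, Theorem~\ref{open}, now taken modulo the trivial subgroup, shows that $\psi$ is the composite of an $\Ee$-chain.
\end{proof}

\section{Alperin's Fusion Theorem for closed subgroups}

\npar\label{sequence} A \emph{countable convergent sequence of open pro-saturated subsystems} is a sequence $\Ff=\Ee^1\ge\Ee^2\ge\cdots$ in which $\Ee^j$ is a pro-saturated $T^j$-subsystem, each $\Hom_{\Ee^j}(P,Q)$ is open in $\Hom_\Ff(P,Q)$, and $S$ is the inverse limit of the finite groups $S/T^j$. (The finiteness is tacit in \cite[6.14]{ss}; the proof there uses it when it takes $N\cap T^{j}$ to be open for open $N$.)

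\begin{Theorem}\label{closed}
Suppose that the pro-fusion system $\Ff$ on $S$ has a sequence of subsystems as in \ref{sequence}, and let $\varphi\in\Iso_\Ff(P,P')$ for closed subgroups $P$ and $P'$. Then there are subgroups $P=P_0,P_1,\dots$, open subgroups $Q_1,Q_2,\dots$, automorphisms $\varphi_i\in\Aut_\Ff(Q_i)$ and integers $1=n_1<n_2<\cdots$ such that:
\begin{enumerate}[(a)]
\item $\varphi_i\in\Aut_{\Ee^j}(Q_i)$ for all $i\ge n_j$, and $Q_i$ is $\Ee^j$-essential and fully normalized in $\Ee^j$ for $n_j\le i<n_{j+1}$;
\item $P_{i-1},P_i\le Q_i$ and $\varphi_i(P_{i-1})=P_i$ for all $i$;
\item the composites $\varphi_i\cdots\varphi_1:P\to S$ converge to $\varphi$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $W_j$ be the set of $\psi\in\Hom_\Ff(P,S)$ such that $\psi\varphi^{-1}$ lies in $\Ee^j$. It is an open neighbourhood of $\varphi$, and $W_1$ contains the inclusion $\psi_1$. Given $\psi_j\in W_j$, the morphism $\varphi\psi_j^{-1}$ lies in $\Ee^j$. By Proposition~\ref{dense}, there is an $\Ee^j$-chain starting at $\psi_j(P)$ whose composite $\gamma_j$ is so close to $\varphi\psi_j^{-1}$ that $\psi_{j+1}:=\gamma_j\psi_j$ lies in $W_{j+1}$. We may take this chain to be non-empty by adding the identity of $S$, which is essential and, being alone in its isomorphism class, fully normalized.

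Concatenate these chains, and let $n_j$ be the position at which the $j$th one begins. Then (a) and (b) hold. For $i\ge n_j$ the composite $\varphi_i\cdots\varphi_1=\varphi_i\cdots\varphi_{n_j}\psi_j$ lies in $W_j$, so it is congruent to $\varphi$ modulo $T^j$ by \ref{subsystem}(d). This proves (c).
\end{proof}

\begin{Remark}\label{wording}
In \cite[Theorem~6.17]{ss}, both halves of (a) are stated for all $i\ge n_j$. The chain constructed there, like ours, is a succession of $\Ee^j$-chains, and so satisfies (a) as given above. The literal wording would, for $j=1$, make all but finitely many $Q_i$ fully normalized in $\Ff$. This cannot always be arranged.
\end{Remark}

\section{An example}

We justify the last remark; nothing above depends on this section.

Let $p=2$. In the symmetric group $\Sigma_4$, let $D$ be a Sylow $2$-subgroup, $V$ the normal four-group and $t$ an element of order $3$. Put $\mathbf D=D^{\mathbb N}$ and $G=\Sigma_4^{\mathbb N}\wr\Sigma_3$, with Sylow subgroup $S=(\mathbf D\times\mathbf D\times\mathbf D)\rtimes\langle(12)\rangle$. Let $H_1=G$ and, for $j\ge2$, let $H_j$ consist of the elements of the base group whose three components are trivial in the first $j-2$ coordinates. Put $T^j=S\cap H_j$, and let $\Ee^j$ consist of the maps between subgroups of $S$ induced by conjugation in $H_j$. These form a sequence as in \ref{sequence} for $\Ff=\Ee^1$ (see \cite[Example~6.15]{ss}). Take
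\[
P=V^{\mathbb N}\times\mathbf D\times\mathbf D,\qquad g=((t,t,\dots),1,1),\qquad \varphi=c_g\in\Aut_\Ff(P).
\]

A subgroup $Q\ge P$ that is fully normalized in $\Ff$ must contain $T^2$. Suppose that it does not. Since $P$ and its conjugate by any element of $S\setminus T^2$ generate $T^2$, we have $N_S(Q)\le T^2$. So $Q=X\times\mathbf D\times\mathbf D$ for some $X$, and $\Aut_S(Q)$ preserves each of the three factors. But $(23)$ normalizes $Q$ and exchanges two of them, so $\Aut_S(Q)$ is not a Sylow subgroup of $\Aut_\Ff(Q)$.

Now suppose that open subgroups $Q_i$ and automorphisms $\varphi_i\in\Aut_\Ff(Q_i)$ satisfy (b) and (c) of Theorem~\ref{closed}, with $Q_i$ fully normalized in $\Ff$ for large $i$. Only three conjugates of $P$ lie in $S$, so convergence forces $P_i=P$, and hence $Q_i\ge T^2$, for large $i$. Thus a single $T^j$, with $j\ge2$, lies in all the $Q_i$. Any element of $G$ that normalizes $Q_i$ normalizes $Q_i\cap H_j=T^j$. So every composite $\varphi_i\cdots\varphi_1$, and by compactness $\varphi$ itself, is induced by an element of $N_G(T^j)$. As $C_G(P)\le P\le N_G(T^j)$, it follows that $g$ normalizes $T^j$. This is false, because $t$ does not normalize $D$.

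\end{document}
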